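\documentclass[reqno]{amsart}
\usepackage[left=3.2cm,right=3.2cm,bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Extremizers for cones of any signature]{Extremizers for Fourier restriction on cones of any signature and for non-elliptic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a nondegenerate indefinite quadratic form on $\R^n$, $n\geq3$. Strichartz proved the scale-invariant $L^q\to L^p$ adjoint Fourier restriction inequality on the cone $\{Q=0\}$ for $q=2$. For every signature, we show that: (i) the inequality holds for $1\leq q<q_n$, with $q_n>2$; (ii) it has extremizers for every $q$ in the interior of its range of validity. This settles, for cones, a problem posed by Bruce, Oliveira e Silva and Stovall. We also show that (iii) the optimal constants in the Kenig--Ruiz--Sogge uniform resolvent estimate for $Q(D)$, and in the inhomogeneous Strichartz estimate for the wave equation, are attained throughout the Jeong--Kwon--Lee range of exponents. The proofs use no bilinear restriction estimates.
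\end{abstract}

\maketitle

\section{Introduction}

The quadrics in the restriction theorem of Strichartz \cite{St77} come in three families: paraboloids, cones, and spheres or hyperboloids. When the principal curvatures do not change sign, bilinear restriction theory describes the functions which come close to saturating the inequality. This description leads both to estimates beyond the Stein--Tomas range and to the existence of extremizers. When both signs occur, the surface contains more affine subspaces, the bilinear estimates require a stronger separation, and much less is known. In this paper we show that, for cones, the symmetry group is enough to overcome this difficulty.

Fix $a,b\geq1$ with $n=a+b\geq3$, and let
$$Q(\xi)=\xi_1^2+\dots+\xi_a^2-\xi_{a+1}^2-\dots-\xi_n^2.$$
The cone $\cC=\{\xi\in\R^n\setminus\{0\}:Q(\xi)=0\}$ carries the invariant measure $\dd\sigma=\delta(Q(\xi))\dd\xi$, which is surface measure divided by $2|\xi|$. The \emph{extension operator} is
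$$Ef(x)=\int_{\cC}e^{ix\cdot\xi}f(\xi)\dd\sigma(\xi).$$
Its adjoint is the \emph{restriction operator} $E^*F=\widehat F|_{\cC}$, where $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\dd x$. We study the inequality
\begin{equation}\label{ext}
\|Ef\|_{L^p(\R^n)}\leq{\bf C}_q\|f\|_{L^q(\sigma)},\qquad p=\frac{n}{n-2}\,q',
\end{equation}
in which $p$ is dictated by scaling and ${\bf C}_q$ is the optimal constant. The case $q=1$ is trivial, and the case $q=2$ is Case II of Strichartz's theorem. Stationary phase shows that $q<2(n-1)/(n-2)$, or equivalently $q<p$, is necessary. An \emph{extremizer} is a nonzero function for which equality holds. An \emph{extremizing sequence} consists of functions of norm one with $\|Ef_k\|_p\to{\bf C}_q$.

For one nappe of the light cone ($a=1$), Negro, Oliveira e Silva, Stovall and Tautges \cite{NOST} proved that extremizers exist for all $q$ in the interior of the range of validity, and asked about the two-sheeted cone. Bruce, Oliveira e Silva and Stovall \cite{BOS} recently obtained the analogous theorem for the hyperbolic paraboloid in $\R^3$. They posed the problem for the remaining surfaces of \cite{St77}, including the cones of Case II. They also pointed to an obstacle: scale-invariant estimates beyond the Stein--Tomas range were known for only two negatively curved hypersurfaces, both in $\R^3$. Our first result supplies such estimates for all the cones $\cC$.

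\begin{theorem}\label{Thm1}
There exists $q_n>2$ such that \eqref{ext} holds for $1\leq q<q_n$ and every signature $(a,b)$.
\end{theorem}

Our value of $q_n$ is close to $2$, and we do not try to optimize it. For the light cone much more is known, including the full range when $n\leq5$ \cite{Ba85,Wo01,OW22}. For $a=b=2$, better exponents should follow from \cite{St19} by the slicing method of \cite{Ni09}. The interest of Theorem \ref{Thm1} thus lies in the cases $a,b\geq2$, $n\geq5$. Our second result solves the existence problem.

\begin{theorem}\label{Thm2}
Assume that \eqref{ext} holds for some exponent $q_*\in\big(2,\frac{2(n-1)}{n-2}\big)$, and let $1<q<q_*$. Then extremizers for \eqref{ext} exist. Moreover, after applying symmetries, every extremizing sequence has a subsequence which converges in $L^q(\sigma)$. In particular, this holds unconditionally for $1<q<q_n$, and hence for $q=2$.
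\end{theorem}

The symmetries are modulations, dilations and Lorentz transformations; see \S\ref{sec:Lorentz}. When $a,b\geq2$, we know of no earlier existence result for any $q>1$. When $a=1$, Theorem \ref{Thm2} answers the existence question of \cite{NOST} for the two-sheeted cone, and it is unconditional in the full range if $n\leq5$. We do not identify the extremizers or compute the constants.

The main idea comes from the work of Carneiro, Oliveira e Silva and Sousa \cite{COS} on the two-sheeted hyperboloid. They cover that surface by caps, each of which a Lorentz transformation moves into a fixed bounded region. The decay of an explicit Lorentz invariant convolution then produces a \emph{special cap} holding a fixed share of the mass, and this prevents the mass from escaping to infinity. We carry this idea over to physical space, where our caps are the images of the unit ball under Lorentz transformations and translations. After a dyadic decomposition, the relevant convolution kernel decays in $|Q(x-y)|$. The new ingredient is Lemma \ref{geometry}: if $Q(x-y)$ is bounded for a fixed proportion of the pairs in two sets of unit measure, then a fixed proportion of the first set lies in one cap. Its proof is elementary, and does not depend on the signature.

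\subsection{Resolvents and the wave propagator}
The functions $Ef$ solve the ultrahyperbolic equation $Q(D)u=0$, where $D=-i\nabla$. Our method applies to the inhomogeneous equation as well. Let $R_\zeta=(Q(D)+\zeta)^{-1}$ for $\im\zeta>0$. For real $\zeta$, let $R_\zeta$ be the limit from the upper half-plane. Kenig, Ruiz and Sogge \cite{KRS} proved the uniform resolvent estimate
\begin{equation}\label{KRS}
\sup_{\im\zeta\geq0}\|R_\zeta F\|_{L^s(\R^n)}\leq{\bf K}_{r}\|F\|_{L^r(\R^n)}
\end{equation}
for $r=s'=2n/(n+2)$, as part of their uniform Sobolev inequality. (The lower half-plane is covered by complex conjugation.) Jeong, Kwon and Lee \cite{JKL} showed that the exact range for the latter inequality is
\begin{equation}\label{range}
\frac1r-\frac1s=\frac2n,\qquad r<\frac{2(n-1)}{n},\qquad s>\frac{2(n-1)}{n-2}.
\end{equation}
When $a=1$, regard $x_1$ as time, and let $WF$ be the retarded solution of $(\partial_1^2-\partial_2^2-\dots-\partial_n^2)u=F$. The boundedness of $W:L^r\to L^s$ in the range \eqref{range} is the inhomogeneous Strichartz estimate of Harmse \cite{Ha90} and Oberlin \cite{Ob89}.

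Lieb \cite{Li83} proved that $(-\Delta)^{-1}:L^r\to L^s$ attains its norm. His proof uses symmetric rearrangement, which is not available for indefinite forms. The following appears to be the first analogue of his theorem in this setting.

\begin{theorem}\label{Thm3}
Let $(r,s)$ satisfy \eqref{range}.
\begin{itemize}
\item[(a)] The optimal constant in \eqref{KRS} is attained: there exist $\zeta$ with $\im\zeta\geq0$ and $F\neq0$ such that $\|R_\zeta F\|_s={\bf K}_r\|F\|_r$.
\item[(b)] The operator $R_0=(Q(D)+i0)^{-1}:L^r\to L^s$ attains its norm.
\item[(c)] If $a=1$, then $W:L^r\to L^s$ attains its norm.
\end{itemize}
In each case, after applying symmetries, every extremizing sequence has a subsequence which converges in $L^r$.
\end{theorem}

\subsection*{Historical remarks}
Foschi \cite{Fo07} found the extremizers on the light cone for $q=2$ and $n\in\{3,4\}$. For $q=2$, precompactness of extremizing sequences on the light cone is due to Quilodr\'an \cite{Qu13} when $n=3$, and to Ramos \cite{Ra12} in all dimensions. Stovall \cite{St20} began the theory for $q\neq2$, on the paraboloid. The special cap of \cite{COS} was extended to higher dimensional hyperboloids in \cite{COSS}, by means of bilinear estimates. Existence results in the presence of negative curvature concern the hyperbolic paraboloid in $\R^3$ \cite{DMPS,BOS} and the one-sheeted hyperboloid in $\R^4$ \cite{Qu22}. Estimates for negatively curved surfaces off the scaling line can be found in \cite{Va05,Le06,HI22}.

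Several of our steps have precedents. The summation over scales follows Keel and Tao \cite{KT}, in a form close to the sharpened interpolation lemma of \cite{BOS}. Lemma \ref{geometry} is in the spirit of Christ's study of quasiextremals \cite{Ch11}. Stovall \cite{St19} deduced scale-invariant estimates from an inverse theorem, and we use the same principle for Theorem \ref{Thm1}. The final compactness argument is a variant of those in \cite{Li84,CS12,St20}, and the exponent $\kappa$ in Lemma \ref{distant} comes from \cite{St20}.

\subsection*{Structure of the paper}
In \S\ref{sec:Lorentz} we describe the symmetries and the geometry of caps. In \S\ref{sec:Conv} we decompose the resolvent into dyadic convolution operators. The special cap is constructed in \S\ref{sec:Cap}. We prove Theorem \ref{Thm1} in \S\ref{sec:Beyond}, and Theorems \ref{Thm2} and \ref{Thm3} in \S\ref{sec:CC}.

\subsection*{A word on notation}
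The letters $C$ and $c$ denote large and small positive constants, which depend only on $n$ and on the Lebesgue exponents, and may change from line to line. We write $X\lesssim Y$ if $X\leq CY$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. Subscripts indicate further dependence. The unit ball of $\R^n$ is $B$, Lebesgue measure is $|\cdot|$, and $\langle F,G\rangle=\int F\overline G$. We set $r_0=2n/(n+2)$, and always assume $\im\zeta\geq0$.

\section{Lorentz invariance}\label{sec:Lorentz}

Write $Q(\xi)=\xi\cdot J\xi$, with $J$ diagonal. Let $\cL$ be the identity component of the group $O(Q)=\{L:L^TJL=J\}$. Recall that each component of $O(Q)$ contains a diagonal matrix with entries $\pm1$. Our symmetry group $\Gamma$ consists of the maps
$$\gamma x=\lambda Lx+x_0,\qquad\lambda>0,\quad L\in\cL,\quad x_0\in\R^n.$$
It acts on $F\in L^r(\R^n)$ and on $\varphi\in L^s(\sigma)$ by
$$\gamma F=\lambda^{-n/r}F\circ\gamma^{-1},\qquad\gamma\varphi(\xi)=\lambda^{(n-2)/s}e^{-ix_0\cdot\xi}\varphi(\lambda L^T\xi).$$
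The normalization is always that of the space under consideration, and we write $\gamma_rF$ when it needs to be displayed. These actions are isometric, strongly continuous for finite exponents, and preserve the pairings between dual spaces. A change of variables gives
\begin{equation}\label{sym1}
E^*(\gamma F)=\gamma E^*F\qquad\text{if }\ \frac n{r'}=\frac{n-2}s,
\end{equation}
\begin{equation}\label{sym2}
R_\zeta(\gamma F)=\gamma R_{\lambda^2\zeta}F\quad\text{and}\quad W(\gamma F)=\gamma WF\qquad\text{if }\ \frac1r-\frac1s=\frac2n.
\end{equation}
A \emph{cap} is a set of the form $x_0+L(B)$, with $L\in\cL$ and $x_0\in\R^n$.

\subsection{Locating a cap}
Set $\Delta(y_0,\dots,y_n)=|\det(y_1-y_0,\dots,y_n-y_0)|$.

\begin{lemma}\label{simplex}
Let $Y\subset\R^n$ have finite positive measure. Then the set of points of $Y^{n+1}$ at which $\Delta\geq c|Y|$ has measure at least $c|Y|^{n+1}$.
\end{lemma}

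\begin{proof}
Choose $n+2$ points of $Y$ independently and uniformly. Among them, select $n+1$ points $y_0,\dots,y_n$ for which $\Delta$ is largest. By Cramer's rule, the remaining point lies in the parallelepiped $\{y_0+\sum t_i(y_i-y_0):|t_i|\leq1\}$, whose volume is $2^n\Delta$. Hence the probability that all $n+2$ values of $\Delta$ are less than $c|Y|$ is at most $(n+2)2^nc$. Choose $c$ so that this number is $1/2$. By symmetry, $n+1$ random points then satisfy $\Delta\geq c|Y|$ with probability at least $1/(2n+4)$.
\end{proof}

We need the Remez inequality of Brudnyi and Ganzburg \cite{BG73} in the following form. If $P$ is a polynomial of degree at most two, and $V\subset[-1,1]^n$ has positive measure, then
\begin{equation}\label{Remez}
\sup_{[-1,1]^n}|P|\lesssim|V|^{-2}\sup_V|P|.
\end{equation}

\begin{lemma}\label{geometry}
Let $N\geq2$, and let $X,Y\subset\R^n$ have measure at most $N$. Suppose that
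$$\big|\{(x,y)\in X\times Y:|Q(x-y)|\leq N\}\big|\geq N^{-1}.$$
Then some cap meets $X$ in a set of measure at least $N^{-C}$.
\end{lemma}

\begin{proof}
Let $Y_x=\{y\in Y:|Q(x-y)|\leq N\}$. The points $x\in X$ with $|Y_x|\geq1/(2N^2)$ form a set of measure at least $1/(2N^2)$. Apply Lemma \ref{simplex} to each of these sets $Y_x$, integrate in $x$, and use Fubini's theorem together with $|Y|\leq N$. We obtain $y_0,\dots,y_n\in Y$ such that $\Delta(y_0,\dots,y_n)\geq N^{-C}$ and
$$X'=\{x\in X:|Q(x-y_i)|\leq N\text{ for }0\leq i\leq n\}$$
has measure at least $N^{-C}$.

The function $x\mapsto Q(x-y_i)-Q(x-y_0)$ is affine, with gradient $-2J(y_i-y_0)$. Therefore
$$\Pi=\{x:|Q(x-y_i)-Q(x-y_0)|\leq2N\text{ for }1\leq i\leq n\}$$
is a parallelepiped of volume $(2N)^n/\Delta$, and it contains $X'$. Writing $\Pi=x_0+\Lambda[-1,1]^n$, we have $N^{-C}\leq|\det\Lambda|\leq N^C$.

The polynomial $u\mapsto Q(x_0-y_0+\Lambda u)$ is bounded by $N$ on a subset of $[-1,1]^n$ of measure at least $N^{-C}$. By \eqref{Remez}, its coefficients are at most $N^C$ in absolute value. Thus the symmetric matrix $H=\Lambda^TJ\Lambda$ satisfies $\|H\|\leq N^C$. It is invertible and has the same signature as $J$. The spectral theorem then gives $H=\Theta^TJ\Theta$, with $\Theta$ invertible and $\|\Theta\|\leq N^C$. It follows that $L=\Lambda\Theta^{-1}\in O(Q)$. After changing the signs of some rows of $\Theta$, we may assume that $L\in\cL$. Now
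$$X'\subset\Pi\subset x_0+L(N^CB),$$
and the last set is covered by at most $N^C$ caps. One of them has the required property.
\end{proof}

\subsection{Distant symmetries}
Sequences $\{\gamma_k^1\}_k,\dots,\{\gamma_k^m\}_k$ in $\Gamma$ are called \emph{distant} if, for $i\neq j$, the sequence $(\gamma_k^i)^{-1}\gamma_k^j$ eventually leaves every compact set.

\begin{lemma}\label{distant}
Let $\{\gamma_k^1\},\dots,\{\gamma_k^m\}$ be distant, and let $1<s<\infty$.
\begin{itemize}
\item[(a)] If $F_j\in L^s(\R^n)$, then $\lim_k\|\sum_j\gamma_k^jF_j\|_s^s=\sum_j\|F_j\|_s^s$.
\item[(b)] If $\varphi_j\in L^s(\sigma)$ and $\kappa=\min\{s,s'\}$, then $\limsup_k\|\sum_j\gamma_k^j\varphi_j\|_s^\kappa\leq\sum_j\|\varphi_j\|_s^\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
We may pass to subsequences freely. By density, we may assume that the functions are bounded and supported in a compact subset $K$ of $\R^n$ or of $\cC$. For $i\neq j$, let $M_k$ be the linear part of $\gamma_k=(\gamma_k^i)^{-1}\gamma_k^j$. We may assume that one of three cases occurs:
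\begin{itemize}
\item[1.] $\|M_k^{-1}\|\to\infty$;
\item[2.] $\|M_k\|\to\infty$;
\item[3.] $M_k$ converges to an invertible matrix, and the translation part of $\gamma_k$ tends to infinity.
\end{itemize}
Exchanging $i$ and $j$ exchanges the first two cases.

For (a), in Case 1 the set $\gamma_k(K)$ lies in a slab whose width tends to zero, so $|K\cap\gamma_k(K)|\to0$. Hence the part of $\gamma_k^iF_i$ which overlaps $\gamma_k^jF_j$ tends to zero in $L^s$. In Case 3 the supports are eventually disjoint. Deleting the overlaps leaves disjointly supported functions, and (a) follows.

For (b), note that $\gamma_k\varphi_j$ is supported in $(M_k^T)^{-1}K$. In Case 2 this set lies in a thin slab about a hyperplane through the origin. Hyperplanes are $\sigma$-null since $n\geq3$. By compactness of the set of directions, $\sigma(K\cap(M_k^T)^{-1}K)\to0$. So in Cases 1 and 2 the overlaps can again be deleted.

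Case 3 defines an equivalence relation on the indices. Since $\kappa\leq s$, it suffices to treat one class. Apply a common symmetry, and absorb the limits of the linear parts into the $\varphi_j$ by strong continuity. We are left with
$$\sum_je^{-ix_k^j\cdot\xi}\varphi_j(\xi),\qquad|x_k^i-x_k^j|\to\infty\quad(i\neq j).$$
By density, we may take the $\varphi_j$ to be constant on the cells of a finite partition of a compact set, and zero outside it. Let $V$ be a cell of positive measure. The function $E\one_V$ is uniformly continuous and belongs to $L^{r_0'}$, so it vanishes at infinity. Hence the characters $e^{-ix_k^j\cdot\xi}$ are asymptotically orthonormal with respect to the probability measure $\nu=\one_V\sigma/\sigma(V)$. The map $v\mapsto\sum_jv_je^{-ix_k^j\cdot\xi}$ thus has norm $1+o(1)$ from $\ell^2$ to $L^2(\nu)$. It has norm at most one from $\ell^1$ to $L^1(\nu)$ and to $L^\infty(\nu)$. By interpolation, its norm from $\ell^\kappa$ to $L^s(\nu)$ is at most $1+o(1)$. Summing over the cells and using Minkowski's inequality,
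$$\limsup_k\Big\|\sum_je^{-ix_k^j\cdot\xi}\varphi_j\Big\|_s\leq\Big\|\Big(\sum_j|\varphi_j|^\kappa\Big)^{1/\kappa}\Big\|_s\leq\Big(\sum_j\|\varphi_j\|_s^\kappa\Big)^{1/\kappa}.$$
This proves (b).
\end{proof}

\section{Convolutions}\label{sec:Conv}

Let $U_t=e^{itQ(D)}$. For $t>0$, this is convolution with a constant multiple of $t^{-n/2}e^{-iQ(x)/4t}$. For Schwartz functions $F,G$, the function $t\mapsto\langle U_tF,G\rangle$ is integrable because $n\geq3$, and
\begin{equation}\label{time}
\langle R_\zeta F,G\rangle=-i\int_0^\infty e^{it\zeta}\langle U_tF,G\rangle\dd t.
\end{equation}

Let $\sigma_\tau=\delta(Q-\tau)\dd\xi$, so that $\dd\xi=\dd\sigma_\tau\dd\tau$. Every line parallel to a coordinate axis meets $\{Q=\tau\}$ at most twice. Hence this surface has area $O(\rho^{n-1})$ in any ball of radius $\rho$. Uniformly in $\tau\in\R$, $\rho>0$ and $\xi_0\in\R^n$, we obtain
\begin{equation}\label{area}
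\sigma_\tau(\{|\xi|\leq\rho\})\lesssim\rho^{n-2},\qquad\sigma_\tau(\{|\xi-\xi_0|\leq1,\ |\xi|\geq\rho\})\lesssim\rho^{-1}.
\end{equation}
In particular, $\tau\mapsto\int|\widehat F|^2\dd\sigma_\tau$ is continuous for Schwartz $F$. Since $\im(\tau+i0)^{-1}=-\pi\delta(\tau)$, it follows that
\begin{equation}\label{TT}
\|E^*F\|_{L^2(\sigma)}^2=-2(2\pi)^{n-1}\im\langle R_0F,F\rangle.
\end{equation}

When $a=1$, the multiplier of $W$ is $-(Q-i0\operatorname{sgn}\xi_1)^{-1}$. Therefore
\begin{equation}\label{wave}
WF=-P_-R_0F-P_+\overline{R_0\overline F},
\end{equation}
where $P_\pm$ is the Fourier projection onto $\{\pm\xi_1>0\}$, which is bounded on $L^s$ for $1<s<\infty$. Indeed, the multipliers of the two sides agree away from the origin, and are homogeneous of degree $-2>-n$.

Fix a nonnegative $\chi\in C_c^\infty(\R)$, supported in $[\frac12,2]$, with $\sum_{j\in\Z}\chi(2^{-j}t)=1$ for $t>0$. Define
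$$S_{\zeta,j}=-i\int\chi(2^{-j}t)e^{it\zeta}U_t\dd t,\qquad S_\zeta=S_{\zeta,0}.$$
Let $\cP$ be the interior of the quadrilateral with vertices
$$(\tfrac12,\tfrac12),\qquad(\tfrac12,\tfrac12+\tfrac1n),\qquad(1,1),\qquad(\tfrac12+\tfrac1n,\tfrac12).$$
The line $\alpha+\beta=1+\frac2n$ meets $\cP$ in the segment where $\alpha,\beta>\frac n{2(n-1)}$. Consequently, if $(r,s)$ satisfies \eqref{range}, then $(1/r,1/s')\in\cP$. This includes the pair $(r_0,r_0')$.

\begin{lemma}\label{onescale}
Let $(\alpha,\beta)\in\cP$.
\begin{itemize}
\item[(a)] If $\psi$ is smooth and supported in $[\frac12,2]$, then $T_\psi=\int\psi(t)U_t\dd t$ satisfies
$$|\langle T_\psi F,G\rangle|\lesssim\|\psi\|_\infty\|F\|_{1/\alpha}\|G\|_{1/\beta}.$$
\item[(b)] We have $|\langle S_\zeta F,G\rangle|\lesssim(1+|\zeta|)^{-c}\|F\|_{1/\alpha}\|G\|_{1/\beta}$.
\item[(c)] The convolution kernel $K_\zeta$ of $S_\zeta$ satisfies $|K_\zeta(x)|\lesssim(1+|\zeta|)(1+|Q(x)|)^{-1}$.
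\end{itemize}
\end{lemma}

\begin{proof}
The bound in (a) is clear at $(\frac12,\frac12)$ and at $(1,1)$. Next, $T_\psi T_\psi^*=T_\psi^*T_\psi=\int w(t)U_t\dd t$, where $|w|\lesssim\|\psi\|_\infty^2\one_{[-2,2]}$. For $\frac12\leq\beta<\frac12+\frac1n$, the norm of $U_t$ from $L^{1/\beta}$ to its dual is $O(|t|^{-n(\beta-1/2)})$, which is locally integrable. This gives the bound at $(\frac12,\beta)$ and at $(\beta,\frac12)$. Interpolation proves (a).

Write $\zeta=\zeta_1+i\zeta_2$. Up to a constant factor,
$$K_\zeta(x)=\int\chi(t)t^{-n/2}e^{-t\zeta_2}e^{i\phi(t)}\dd t,\qquad\phi(t)=t\zeta_1-\frac{Q(x)}{4t}.$$
One integration by parts in the variable $1/t$ gives (c). If $|Q(x)|\leq|\zeta_1|/2$, then $\phi'$ is monotone and $|\phi'|\geq|\zeta_1|/2$ on $[\frac12,2]$. Otherwise, $|\phi''|\geq|\zeta_1|/32$ there. The amplitude has $C^1$ norm $O((1+\zeta_2)^{-1/2})$. By van der Corput's lemma, $\|K_\zeta\|_\infty\lesssim(1+|\zeta|)^{-1/2}$. This is a gain at the vertex $(1,1)$, and interpolating it with (a) proves (b).
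\end{proof}

For the rest of this section, let $(r,s)$ satisfy \eqref{range}, and put $(\alpha,\beta)=(1/r,1/s')$. Fix $\eta>0$ so small that the four points $(\alpha\pm\eta,\beta\pm\eta)$ lie in $\cP$, and $\alpha+\beta-2\eta>1$. Let $\mu_j=2^{jn/2}$. If $\gamma$ is dilation by $2^{j/2}$, then
\begin{equation}\label{rescale}
S_{\zeta,j}(\gamma F)=\gamma S_{2^j\zeta}F.
\end{equation}
Lemma \ref{onescale} therefore implies that, uniformly in $\zeta$,
\begin{equation}\label{scalej}
|\langle S_{\zeta,j}F,G\rangle|\lesssim\mu_j^{(\alpha-\tilde\alpha)+(\beta-\tilde\beta)}\|F\|_{1/\tilde\alpha}\|G\|_{1/\tilde\beta}\qquad\text{if }|\tilde\alpha-\alpha|,|\tilde\beta-\beta|\leq\eta.
\end{equation}

\begin{lemma}\label{sum}
There exists $\omega\in(0,1)$ such that $\sum_j|\langle S_{\zeta,j}F,G\rangle|^\omega\lesssim1$, uniformly in $\zeta$, whenever $\|F\|_r\leq1$ and $\|G\|_{s'}\leq1$.
\end{lemma}

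\begin{proof}
Let $F_k$ be the restriction of $F$ to the set where $\mu_{k+1}^{-\alpha}<|F|\leq\mu_k^{-\alpha}$. Write the measure of this set as $u_k\mu_k$. Then $\sum u_k\lesssim1$, and for $\tilde\alpha=\alpha\pm\eta$ we have
$$\|F_k\|_{1/\tilde\alpha}\leq u_k^{\tilde\alpha}\mu_k^{\tilde\alpha-\alpha}\lesssim u_k^{\alpha-\eta}\mu_k^{\tilde\alpha-\alpha}.$$
Define $G_l$ and $v_l$ in the same way, with $\beta$ in place of $\alpha$. Apply \eqref{scalej} to $F_k$ and $G_l$, choosing the signs according to those of $k-j$ and $l-j$. This gives
$$|\langle S_{\zeta,j}F,G\rangle|\lesssim\Big(\sum_k2^{-n\eta|k-j|/2}u_k^{\alpha-\eta}\Big)\Big(\sum_l2^{-n\eta|l-j|/2}v_l^{\beta-\eta}\Big).$$
As sequences in $j$, the two factors are bounded in $\ell^{1/(\alpha-\eta)}$ and $\ell^{1/(\beta-\eta)}$, by Young's inequality. H\"older's inequality yields the claim with $1/\omega=\alpha+\beta-2\eta$.
\end{proof}

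By \eqref{time} and density, Lemma \ref{sum} shows that $\langle R_\zeta F,G\rangle=\sum_j\langle S_{\zeta,j}F,G\rangle$ for all $F\in L^r$ and $G\in L^{s'}$. It also recovers \eqref{KRS}. We end this section with the compactness properties of our operators.

\begin{lemma}\label{compact}
Let $\{F_k\}$ be uniformly bounded and supported in a fixed ball.
\begin{itemize}
\item[(a)] If $2(n-1)/n\leq\tilde s<\infty$, then $\|E^*F_k\|_{\tilde s}\lesssim\|F_k\|_\infty$, with a constant depending on the ball. If $F_k\rightharpoonup0$, then $\|E^*F_k\|_{\tilde s}\to0$.
\item[(b)] If $F_k\rightharpoonup0$, then $\sup_\zeta\|R_\zeta F_k\|_s\to0$.
\end{itemize}
Furthermore, for every $F\in L^r$, the map $\zeta\mapsto R_\zeta F\in L^s$ is continuous and vanishes at infinity.
\end{lemma}

\begin{proof}
Here the implicit constants may depend on the ball, and we assume that $|F_k|\leq1$. Take $h\in C_c^\infty$ equal to one on the ball. Since $F_k=hF_k$, the Cauchy--Schwarz inequality gives $|\widehat F_k|^2\lesssim|\widehat F_k|^2*|\widehat h|$. By \eqref{area} and Plancherel's theorem,
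\begin{equation}\label{trace}
\int_{|\xi|\geq\rho}|\widehat F_k|^2\dd\sigma_\tau\lesssim\rho^{-1},\qquad\text{uniformly in }\tau.
\end{equation}
If $\tilde s\leq2$, then H\"older's inequality and \eqref{area} give
$$\int_{\rho\leq|\xi|\leq2\rho}|\widehat F_k|^{\tilde s}\dd\sigma\lesssim\rho^{\,n-2-\tilde s(n-1)/2},$$
and the exponent is negative because $(n-1)^2>n(n-2)$. If $\tilde s\geq2$, the same integral is $O(\rho^{-1})$, since $\widehat F_k$ is bounded. So the tails of $E^*F_k$ are uniformly small in $L^{\tilde s}(\sigma)$. Bounded sets have finite $\sigma$-measure, and $F_k\rightharpoonup0$ implies that $\widehat F_k\to0$ pointwise and boundedly. This proves (a).

By \eqref{scalej} with $(\tilde\alpha,\tilde\beta)=(\alpha\pm\eta,\beta)$, we have
\begin{equation}\label{tails}
\|S_{\zeta,j}F_k\|_s\lesssim2^{-n\eta|j|/2}.
\end{equation}
It therefore suffices to prove (b) for a single $S_{\zeta,j}$. Its multiplier is $m(Q(\xi))$, where $m$ is bounded in $L^2(\R)\cap L^\infty(\R)$ uniformly in $\zeta$. By \eqref{trace}, for every $\rho>0$,
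$$\sup_\zeta\|S_{\zeta,j}F_k\|_2^2\lesssim_j\int_{|\xi|\leq\rho}|\widehat F_k|^2\dd\xi+\rho^{-1}.$$
Hence the left side tends to zero. Since $\|S_{\zeta,j}F_k\|_\infty\lesssim_j1$ and $s>2$, part (b) follows.

For the last assertion we may assume, by \eqref{KRS} and density, that $F$ is bounded and compactly supported. By \eqref{tails}, it again suffices to consider a single $j$. The assertion then follows from \eqref{rescale} and parts (a) and (b) of Lemma \ref{onescale}.
\end{proof}

\section{Special cap}\label{sec:Cap}

We say that $F\in L^r(\R^n)$ has a \emph{$\delta$-special cap in $L^r$} if, for some $\gamma\in\Gamma$,
\begin{equation}\label{cap}
\big|\{x\in B:\delta\leq|\gamma_rF(x)|\leq\delta^{-1}\}\big|\geq\delta.
\end{equation}
This property depends only on $|F|$, and is invariant under $\Gamma$. It allows us to split off from $F$ the piece on which \eqref{cap} is based. That piece is the restriction of $F$ to a set, and it equals $\gamma^{-1}H$, where
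\begin{equation}\label{piece}
H=0\text{ outside }B,\qquad\|H\|_\infty\leq\delta^{-1},\qquad\|H\|_r^r\geq\delta^{r+1}.
\end{equation}

\subsection{Resolvents}

\begin{proposition}\label{special}
Let $(r,s)$ satisfy \eqref{range}, and let $0<\eps\leq\frac12$. If $\|F\|_r\leq1$ and $\|R_\zeta F\|_s\geq\eps$ for some $\zeta$, then $F$ has an $\eps^C$-special cap in $L^r$.
\end{proposition}

\begin{proof}
Choose $G$ with $\|G\|_{s'}=1$ and $|\langle R_\zeta F,G\rangle|\geq\eps$. By Lemma \ref{sum},
$$\eps\leq\sum_j|\langle S_{\zeta,j}F,G\rangle|\lesssim\sup_j|\langle S_{\zeta,j}F,G\rangle|^{1-\omega}.$$
Thus some term in the sum is at least $\eps_1=\eps^C$. By \eqref{rescale}, after dilating $F$ and $G$ and changing $\zeta$, we may assume that $|\langle S_\zeta F,G\rangle|\geq\eps_1$. Lemma \ref{onescale}(b) then forces $|\zeta|\leq\eps^{-C}$.

For $M\geq1$, let
$$X=\{M^{-1}\leq|F|\leq M\},\qquad Y=\{M^{-1}\leq|G|\leq M\}.$$
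Since $r,s'<2$, both sets have measure at most $M^2$. With $\alpha$ and $\eta$ as in \S\ref{sec:Conv},
$$\|F\one_{\{|F|>M\}}\|_{1/(\alpha+\eta)}\leq M^{-\eta},\qquad\|F\one_{\{|F|<1/M\}}\|_{1/(\alpha-\eta)}\leq M^{-\eta},$$
and similarly for $G$. By \eqref{scalej} with $j=0$, replacing $F,G$ by $F\one_X,G\one_Y$ changes $\langle S_\zeta F,G\rangle$ by $O(M^{-\eta})$. Fix $M=\eps^{-C}$ so that this error is at most $\eps_1/2$. Then, by Lemma \ref{onescale}(c), for every $N\geq1$,
\begin{align*}
\eps_1&\lesssim(1+|\zeta|)M^2\int_X\int_Y\frac{\dd y\dd x}{1+|Q(x-y)|}\\
&\leq(1+|\zeta|)M^2\Big(\big|\{(x,y)\in X\times Y:|Q(x-y)|\leq N\}\big|+\frac{M^4}N\Big).
\end{align*}
If $N$ is a sufficiently large power of $\eps^{-1}$, the hypotheses of Lemma \ref{geometry} are met. So there is a cap $x_0+L(B)$ which meets $X$ in a set of measure at least $\eps^C$. The inverse of the map $x\mapsto x_0+Lx$ has determinant one, and it satisfies \eqref{cap} with $\delta=\eps^C$.
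\end{proof}

\begin{corollary}\label{specialcor}
Let $0<\eps\leq\frac12$.
\begin{itemize}
\item[(a)] If $a=1$, the pair $(r,s)$ satisfies \eqref{range}, $\|F\|_r\leq1$ and $\|WF\|_s\geq\eps$, then $F$ has an $\eps^C$-special cap in $L^r$.
\item[(b)] If $\|F\|_{r_0}\leq1$ and $\|E^*F\|_2\geq\eps$, then $F$ has an $\eps^C$-special cap in $L^{r_0}$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), formula \eqref{wave} gives $\|R_0F\|_s+\|R_0\overline F\|_s\gtrsim\eps$. In case (b), formula \eqref{TT} gives $\|R_0F\|_{r_0'}\gtrsim\eps^2$. Now apply Proposition \ref{special}.
\end{proof}

\subsection{Restriction with other exponents}

\begin{proposition}\label{specialq}
Let $q$ be as in Theorem \ref{Thm2}, and put $(r,s)=(p',q')$. For every $\eps>0$ there exists $\delta>0$ such that, if $\|F\|_r\leq1$ and $\|E^*F\|_s\geq\eps$, then $F$ has a $\delta$-special cap in $L^r$.
\end{proposition}

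\begin{proof}
By Corollary \ref{specialcor}, we may assume that $q\neq2$. Inequality \eqref{ext} holds for all exponents in $[1,q_*]$, by interpolation. Hence we can choose a pair $(r_1,s_1)$ on the scaling line, with $E^*:L^{r_1}\to L^{s_1}(\sigma)$ bounded, such that $1/s=(1-\theta)/2+\theta/s_1$ for some $\theta\in(0,1)$. Real interpolation \cite[Theorem 5.3.2]{BL76} shows that $E^*$ maps the Lorentz space $L^{r,s}$ into $L^s(\sigma)$. Note that $r<s$, because $q<p$.

Let $F_k=F\one_{\{2^k<|F|\leq2^{k+1}\}}$. For every set $I$ of indices,
$$\Big\|E^*\sum_{k\in I}F_k\Big\|_s\lesssim\Big(\sum_{k\in I}\|F_k\|_r^s\Big)^{1/s}\leq\sup_{k\in I}\|F_k\|_r^{1-r/s}.$$
So the terms with $\|F_k\|_r$ below a threshold depending on $\eps$ contribute at most $\eps/2$. There are $O_\eps(1)$ other terms. One of them, which we call $F^\flat$, satisfies $\|E^*F^\flat\|_s\gtrsim_\eps1$, and hence $\|F^\flat\|_r\simeq_\eps1$. After a dilation, the set $X=\{F^\flat\neq0\}$ has measure one, and $|F^\flat|\simeq_\eps1$ on $X$. By H\"older's inequality,
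$$1\lesssim_\eps\|E^*F^\flat\|_2^{1-\theta}\|E^*F^\flat\|_{s_1}^\theta\lesssim_\eps\|E^*F^\flat\|_2^{1-\theta}.$$
Apply Corollary \ref{specialcor}(b) to $F^\flat/\|F^\flat\|_{r_0}$. We obtain $\gamma\in\Gamma$ such that $|\gamma_{r_0}F^\flat|\simeq_\eps1$ on a subset of $B$ of measure $\gtrsim_\eps1$. Since $|F^\flat|\simeq_\eps1$ on $X$, the dilation parameter of $\gamma$ is $\simeq_\eps1$. Therefore $|\gamma_rF|\simeq_\eps1$ on the same subset.
\end{proof}

\section{Beyond the Stein--Tomas exponent}\label{sec:Beyond}

The bounds in Corollary \ref{specialcor} are polynomial in $\eps$. This lets us move a little beyond $q=2$.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $s_1=2(n-1)/n$. The pair $(r,s)=(s_1,s_1)$ lies on the scaling line in \eqref{sym1}. Let $F$ satisfy $|F|\leq\one_X$, where $|X|=1$.

We define functions $F=F_0,F_1,F_2,\dots$, each of which is the restriction of the previous one to a set. Given $F_{m-1}$, let $\delta=2^{-Cm}$ be the number provided by Corollary \ref{specialcor}(b) for $\eps=2^{-m}$. As long as the current function $G$ satisfies $\|E^*G\|_2\geq2^{-m}$, remove from it a piece as in \eqref{piece}, with $r=r_0$. The pieces are disjointly supported, so the process stops after at most $\delta^{-r_0-1}$ steps. Call the result $F_m$. Then $\|E^*F_m\|_2<2^{-m}$, and so
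\begin{equation}\label{gain}
\|E^*(F_{m-1}-F_m)\|_2\lesssim2^{-m}.
\end{equation}
For $m=1$, we have used here the case $q=2$ of \eqref{ext}.

Consider one of the pieces $P$ removed at stage $m$. Write $H=\gamma_{r_0}P$, and let $\lambda$ be the dilation parameter of $\gamma$. On a set of measure at least $\delta$ we have
$$\delta\leq|H|\leq\lambda^{-n/r_0}\one_{\gamma(X)}.$$
As $|\gamma(X)|=\lambda^n$, this implies that $\delta\leq\lambda^n\leq\delta^{-r_0}$. By \eqref{sym1} and Lemma \ref{compact}(a),
$$\|E^*P\|_{s_1}=\|E^*(\gamma_{s_1}P)\|_{s_1}=\lambda^{n/r_0-n/s_1}\|E^*H\|_{s_1}\lesssim\delta^{-C}.$$
Summing over the pieces, we find a constant $C_1=C_1(n)$ such that
\begin{equation}\label{loss}
\|E^*(F_{m-1}-F_m)\|_{s_1}\lesssim2^{C_1m}.
\end{equation}

Let $\theta=1/(2C_1+2)$, and define $s\in(s_1,2)$ by $1/s=(1-\theta)/2+\theta/s_1$. By \eqref{gain}, \eqref{loss} and H\"older's inequality,
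$$\|E^*(F_{m-1}-F_m)\|_s\lesssim2^{-m/2}.$$
Since $E^*F_m\to0$ in $L^2(\sigma)$, we may sum in $m$ and conclude that $\|E^*F\|_s\lesssim1$. By scaling, for every set $X$ of finite measure,
$$\|E^*F\|_s\lesssim|X|^{1/r}\quad\text{whenever }|F|\leq\one_X,\qquad\text{where }\frac n{r'}=\frac{n-2}s.$$

Interpolate this restricted estimate with the trivial bound $E^*:L^1\to L^\infty(\sigma)$, using \cite[Theorem 5.3.2]{BL76}. At every intermediate point of the scaling line, the source exponent is smaller than the target exponent, so we obtain a strong type estimate. By duality, \eqref{ext} holds for $1\leq q<q_n:=s'$, and $2<q_n<2(n-1)/(n-2)$.
\end{proof}

\section{Concentration compactness}\label{sec:CC}

The next result converts a special cap into compactness. It uses no Hilbert space structure, so it applies to all of our operators.

\begin{proposition}\label{CC}
Let $1<r<\infty$. Let $T\neq0$ be a bounded linear operator from $L^r(\R^n)$ to a Banach space, with $\|T\gamma F\|=\|TF\|$ for all $\gamma\in\Gamma$. Assume the following.
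\begin{itemize}
\item[(i)] For every $\eps>0$ there exists $\delta>0$ such that every $F$ with $\|F\|_r\leq1$ and $\|TF\|\geq\eps$ has a $\delta$-special cap in $L^r$.
\item[(ii)] If $\{H_k\}$ is uniformly bounded and supported in a fixed ball, and $H_k\rightharpoonup0$, then $\|TH_k\|\to0$.
\item[(iii)] There exists $\kappa>r$ such that, for all distant sequences $\{\gamma_k^j\}$ and all $H^j\in L^r$,
$$\limsup_k\Big\|T\sum_j\gamma_k^jH^j\Big\|^\kappa\leq\sum_j\|TH^j\|^\kappa.$$
\end{itemize}
If $\|F_k\|_r=1$ and $\|TF_k\|\to\|T\|$, then there exist $\gamma_k\in\Gamma$ such that a subsequence of $\{\gamma_kF_k\}$ converges in $L^r$. In particular, $T$ attains its norm.
\end{proposition}

\begin{proof}
Normalize $\|T\|=1$. We first claim that, after applying symmetries and passing to a subsequence, any such sequence has a weak limit whose norm is as close to one as we wish.

Fix $\eps\in(0,1)$. By (i), we may remove pieces as in \eqref{piece} from $F_k$ until the remainder $G_k$ satisfies $\|TG_k\|<\eps$. This takes at most $\delta^{-r-1}$ steps. Along a subsequence the number of steps is constant, and
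$$F_k=\sum_{j=1}^m\gamma_k^jH_k^j+G_k,$$
where the terms have disjoint supports. Passing to a further subsequence, each sequence $(\gamma_k^i)^{-1}\gamma_k^j$ either stays in a compact set or eventually leaves every compact set. Merge the pieces for which it stays in a compact set. The sequences $\{\gamma_k^j\}$ are then distant, while the $H_k^j$ remain uniformly bounded and supported in a fixed ball.

We may assume that $H_k^j\rightharpoonup H^j$ for each $j$, and that $H^1$ has the largest norm. Disjointness of the supports gives $\sum_j\|H^j\|_r^r\leq1$. By (ii) and (iii),
$$(1-\eps)^\kappa\leq\sum_j\|TH^j\|^\kappa\leq\sum_j\|H^j\|_r^\kappa\leq\|H^1\|_r^{\kappa-r}.$$
Thus $\|H^1\|_r\geq\theta:=(1-\eps)^{\kappa/(\kappa-r)}$. Using disjointness once more,
$$\limsup_k\|(\gamma_k^1)^{-1}F_k-H_k^1\|_r^r\leq1-\theta^r.$$
Hence every weak limit point of $(\gamma_k^1)^{-1}F_k$ has norm at least $\theta-(1-\theta^r)^{1/r}$. This tends to one as $\eps\to0$, and the claim follows.

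By the claim, we may assume that $F_k\rightharpoonup F$ with $\|F\|_r^r>\frac12$. Let $\frac12<t<1$. Applying the claim again, we find a further subsequence and symmetries $\gamma_k$ such that $\gamma_kF_k\rightharpoonup\tilde F$ with $\|\tilde F\|_r^r\geq t$. Suppose that $\gamma_k$ eventually leaves every compact set. Put
$$g=|F|^{r-2}F,\qquad\tilde g=|\tilde F|^{r-2}\tilde F,\qquad A=\|F\|_r^r+\|\tilde F\|_r^r>1.$$
Then $\langle F_k,g+\gamma_k^{-1}\tilde g\rangle\to A$. On the other hand, $\|g+\gamma_k^{-1}\tilde g\|_{r'}\to A^{1/r'}$ by Lemma \ref{distant}(a). So $A\leq A^{1/r'}$, a contradiction.

It follows that a subsequence of $\{\gamma_k\}$ converges to some $\gamma\in\Gamma$, and then $\tilde F=\gamma F$. Thus $\|F\|_r^r\geq t$ for every $t<1$, that is, $\|F\|_r=1$. By the uniform convexity of $L^r$, we conclude that $F_k\to F$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
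Apply Proposition \ref{CC} to $E^*:L^{p'}(\R^n)\to L^{q'}(\sigma)$. Hypothesis (i) is Proposition \ref{specialq}. Hypothesis (ii) is Lemma \ref{compact}(a), since $q'>2(n-1)/n$. Hypothesis (iii) follows from \eqref{sym1} and Lemma \ref{distant}(b), with $\kappa=\min\{q,q'\}$. Indeed, $\kappa>p'$, because $p>q$ and $p>q'$.

Now let $\{f_k\}$ be extremizing for \eqref{ext}. Choose $G_k$ with $\|G_k\|_{p'}=1$ and $\langle Ef_k,G_k\rangle=\|Ef_k\|_p$. Then $\|E^*G_k\|_{q'}\to{\bf C}_q$. Along a subsequence, $\gamma_kG_k\to G$ in $L^{p'}$ for suitable $\gamma_k\in\Gamma$. We may also assume that $\gamma_kf_k\rightharpoonup f$ in $L^q(\sigma)$. By \eqref{sym1},
$$\langle Ef,G\rangle=\lim_k\langle\gamma_kf_k,E^*(\gamma_kG_k)\rangle=\lim_k\langle f_k,E^*G_k\rangle={\bf C}_q.$$
Hence $\|f\|_q=1$ and $f$ is an extremizer. By uniform convexity, $\gamma_kf_k\to f$ in $L^q(\sigma)$. The unconditional statement follows from Theorem \ref{Thm1}.
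\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
For (b) and (c), apply Proposition \ref{CC} to $R_0$ and to $W$. Hypothesis (i) holds by Proposition \ref{special} and Corollary \ref{specialcor}(a). Hypothesis (ii) holds by Lemma \ref{compact}(b) and \eqref{wave}. Hypothesis (iii) holds with $\kappa=s>r$, by \eqref{sym2} and Lemma \ref{distant}(a).

For (a), let $TF$ be the function $\zeta\mapsto R_\zeta F$. By Lemma \ref{compact}, $T$ takes values in the Banach space of continuous $L^s$-valued functions on the closed upper half-plane which vanish at infinity. With the supremum norm on this space, $\|T\|={\bf K}_r$, and $\|T\gamma F\|=\|TF\|$ by \eqref{sym2}. Hypotheses (i) and (ii) are Proposition \ref{special} and Lemma \ref{compact}(b).

To check (iii), choose $\zeta_k$ at which the norm of $T\sum_j\gamma_k^jH^j$ is attained. By \eqref{sym2},
$$R_{\zeta_k}\sum_j\gamma_k^jH^j=\sum_j\gamma_k^jR_{\zeta_k^j}H^j$$
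for suitable $\zeta_k^j$. The set $\{R_\zeta H^j:\im\zeta\geq0\}$ is precompact in $L^s$. So every subsequence has a further subsequence along which each $R_{\zeta_k^j}H^j$ converges, to a function of norm at most $\|TH^j\|$. Lemma \ref{distant}(a) now gives (iii) with $\kappa=s$.

Proposition \ref{CC} yields the compactness statement, and a function $F\neq0$ with $\sup_\zeta\|R_\zeta F\|_s={\bf K}_r\|F\|_r$. The supremum is attained, since $\zeta\mapsto\|R_\zeta F\|_s$ is continuous and vanishes at infinity.
\end{proof}

\end{document}
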